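\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[body={154mm,229mm},top=34mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ymin}{Y^{\min}}
\newcommand{\Zmin}{Z^{\min}}

\title{Backward Stochastic Differential Equations with Non-Markovian
Singular Terminal Values: a Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sezer, Kruse and Popier solved the BSDE with driver $-y^q$ whose terminal
value is $\infty$ on a ball of path space, or on its complement, and $0$
elsewhere. They expressed the solution through a classical solution of a
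semilinear heat equation and identified it with the minimal supersolution.
We give a short proof of all of these statements, for both terminal values
at once and for every $q>1$. Division by the exploding solution of $y'=y^q$
turns the problem into an averaging equation for a function with values in
$[0,1]$, which one increasing iteration solves. No existence theorem for
BSDE or for nonlinear PDE is used. The same iteration solves the BSDE when
the ball is replaced by any closed set of paths.
\end{abstract}

\noindent{\bf AMS 2020 class:} 35K57, 35K58, 60G40, 60H30, 60J65

\section{Introduction}
Fix $T>0$ and $q>1$, and let $p\doteq q/(q-1)$. The ordinary differential
equation $y'=y^q$ has a positive solution that explodes exactly at time $T$:
\[
y_t\doteq((q-1)(T-t))^{1-p},\qquad t<T .
\]
In the stochastic version of this equation the explosion is required to take
place on a given event. Let $W$ be a Brownian motion, $\{\F_t\}$ its augmented
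filtration and $\xi$ an $\F_T$-measurable variable with values in
$[0,\infty]$. Consider the backward stochastic differential equation (BSDE)
\begin{align}
dY_t&=Y_t|Y_t|^{q-1}dt+Z_t\,dW_t,\qquad 0\le t<T,\label{e:SDE}\\
\lim_{t\to T}Y_t&=\xi\quad\text{a.s.}\label{e:terminal}
\end{align}
Here $Y$ is nonnegative, adapted and continuous on $[0,T)$, and $Z$ is
progressively measurable with $\int_0^t|Z_s|^2ds<\infty$ a.s.\ for $t<T$.
We always set $Y_T=\xi$, so \eqref{e:terminal} says that
$Y:[0,T]\to[0,\infty]$ is continuous. Such a pair is a \emph{supersolution}
if it satisfies \eqref{e:SDE} and $\liminf_{t\to T}Y_t\ge\xi$ a.s.
Popier \cite{P06} constructed a minimal supersolution
$(\Ymin,\Zmin)$.\footnote{It is customary to impose integrability conditions
on $[0,t]$, $t<T$. This makes no difference in Theorem \ref{t:main}: the pair
we construct is bounded on these intervals, and its first component lies below
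that of every supersolution, integrable or not.} He also showed that it
satisfies \eqref{e:terminal} for a class of Markovian $\xi$.

The first non-Markovian examples are due to Sezer, Kruse and Popier
\cite{SKP}. Let $B$ be the closed ball of radius $L/2$ about the constant path
$L/2$ in $C([0,T])$, that is, the event that $W$ stays in $[0,L]$ up to time
$T$. With $\infty\cdot0=0$, their terminal values are
\[
\xi_1\doteq\infty\cdot\one_{B^c},\qquad \xi_2\doteq\infty\cdot\one_{B}.
\]
Stopping $W$ when it reaches $\{0,L\}$ leads them to the equation
\begin{equation}\label{e:PDE}
\cL u=u^q\ \text{ in } D\doteq(0,L)\times(0,T),\qquad
\cL\doteq\partial_t+\tfrac12\partial_x^2,
\end{equation}
with the following boundary conditions for $0\le t<T$ and $0<x<L$:
\begin{align}
u(0,t)=u(L,t)&=y_t,& u(x,T)&=0 &&\text{for }\xi_1,\label{e:bc1}\\
u(0,t)=u(L,t)&=0,& u(x,T)&=\infty &&\text{for }\xi_2.\label{e:bc2}
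\end{align}
Their main result (Theorems 1 and 2 of the arXiv version of \cite{SKP}) is
that these problems have classical solutions, that the solutions yield
solutions of the BSDE, and that the latter are the minimal supersolutions.
For $\xi_1$ they assume $q>2$. Their proof uses series for the densities of
the exit time and of the killed Brownian motion, a linear heat equation with
unbounded data, a two-parameter smoothing of the boundary values and an
existence theorem for semilinear parabolic equations. For $\xi_2$ it uses two
further approximating sequences.

The \emph{goal of this note} is a short proof of the whole result. It rests on
one identity. Define
\[
k_t\doteq\frac{T-t}{y_t}=(q-1)^{p-1}(T-t)^p,\qquad
\varphi(a)\doteq pa-(p-1)a^q,\quad a\ge0 .
\]
Since $k_t'=-p/y_t$ and $k_ty_t^q=p-1$,
\begin{equation}\label{e:key}
k_t'v+k_tv^q=-\varphi(v/y_t),\qquad v\ge0 .
\end{equation}
In terms of $H=Y/y$, equation \eqref{e:SDE} therefore reads
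\begin{equation}\label{e:SDEH}
d\big((T-t)H_t\big)=-\varphi(H_t)\,dt+k_tZ_t\,dW_t ,
\end{equation}
which suggests looking for $H_t$ as the conditional average of $\varphi(H)$
over $[t,T]$. We have $\varphi(0)=0$, $\varphi(1)=1$ and
$\varphi'(a)=p(1-a^{q-1})$. Thus
\begin{equation}\label{e:phi}
\varphi\text{ is increasing on }[0,1],\qquad
a\le\varphi(a)\le\min(1,pa)\quad\text{for }a\in[0,1].
\end{equation}
Start from $\P(\xi=\infty\,|\,\F_t)$ and average repeatedly. By \eqref{e:phi}
the iterates increase to a fixed point with values in $[0,1]$. The fixed point
equation expresses the limit through the heat potential of a bounded function,
which gives smoothness and the lateral boundary values. The decay at time $T$
and the minimality each follow by induction along the iteration.

Two later articles give other proofs that $\Ymin$ satisfies
\eqref{e:terminal}, for much more general drivers. Ahmadi, Popier and Sezer
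\cite{APS} bound $\Ymin$, for $\xi_1$, by the solution of a linear BSDE. This
requires a bounded density for the exit time and, in our setting, $q>2$. For
$\xi_2$ they use two monotone sequences of BSDE. Samuel, Popier and Sezer
\cite[Theorem 7 of the arXiv version]{SPS} treat $\xi_1$ for all $q>1$, so the
validity of \eqref{e:terminal} in this range is their result. Their upper
bound is the supersolution that explodes at the exit time, which comes from
the theory of singular BSDE with random terminal time \cite{P07,KP}. Both
articles start from existence and comparison theorems for BSDE and from the
construction of $\Ymin$ by truncation. The proof below needs none of these,
and it produces the classical solution of \eqref{e:PDE} as well. Its only
inputs are basic stochastic calculus and two textbook facts about the linear
operator $\cL$.

Several of our ingredients come from earlier work. The reduction to
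\eqref{e:PDE} in subsection \ref{ss:reduction} is that of \cite{SKP}. The
shifted functions $y_{t-\epsilon}$ are used there too, and our first iterate
is the lower bound that \cite[Section 4]{SKP} derives from a control problem.
For $\xi\equiv\infty$, Graewe, Horst and S\'er\'e \cite{GHS} and Graewe and
Popier \cite{GP} remove the singularity with the weight $(T-t)^p$ and solve
the resulting equation near $T$ by a contraction. Monotone iteration from a
subsolution is classical \cite{Sat}. For $q\le2$, averaging $\varphi$ over a
uniformly distributed time is the recursion behind the reduced stable trees of
\cite[Section 2.7]{DLG}, although no branching process is used here. Lemma
\ref{l:decay} is an estimate of Keller--Osserman type \cite{Kel,Oss}.

Section \ref{s:main} contains the complete proof. Section \ref{s:general},
which is not needed for it, applies the same argument to other events.

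\section{The two non-Markovian cases}\label{s:main}
As in \cite{SKP} we assume $W_0\in(0,L)$; otherwise $\xi_1$ and $\xi_2$ are
a.s.\ constant. Let $\tau$ be the first time $W$ hits $\{0,L\}$ and let
$X_s\doteq W_{s\wedge\tau}$ be the absorbed Brownian motion, a Markov process.
We write $\P_{x,t}$ and $\E_{x,t}$ when $W$ is started from $x$ at time $t$.
Set $Q\doteq[0,L]\times[0,T)$. To treat the two cases together, put
\[
(\beta,S)\doteq(1,\{0,L\})\ \text{ if }\xi=\xi_1,\qquad
(\beta,S)\doteq(0,(0,L))\ \text{ if }\xi=\xi_2 .
\]
Almost surely $\tau\ne T$, and $W$ leaves $[0,L]$ immediately after $\tau$.
Hence $B=\{\tau>T\}$ up to a null set, and $\xi=\infty\cdot\one_S(X_T)$ a.s.\
in both cases.

\begin{theorem}\label{t:main}
Let $q>1$ and $\xi=\xi_1$ (respectively $\xi=\xi_2$). There is a continuous
function $u:\bar D\setminus\{(0,T),(L,T)\}\to[0,\infty]$, finite on $Q$ and
$C^\infty$ in $D$, which satisfies \eqref{e:PDE} and \eqref{e:bc1}
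(respectively \eqref{e:bc2}) and has the following properties.
\begin{enumerate}
\item The processes
\begin{equation}\label{e:YZ}
Y_t\doteq\begin{cases}u(W_t,t),&t<\tau\wedge T,\\
\beta y_t,&\tau\le t<T,\end{cases}\qquad
Z_t\doteq\begin{cases}\partial_xu(W_t,t),&t<\tau\wedge T,\\
0,&\tau\le t<T,\end{cases}
\end{equation}
solve the BSDE {\rm(\ref{e:SDE},\,\ref{e:terminal})}. Thus $Y$ is continuous
on $[0,T]$.
\item $(Y,Z)=(\Ymin,\Zmin)$. Thus $\lim_{t\to T}\Ymin_t=\xi$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:PDE} below constructs $u$, and Proposition
\ref{p:reduction} then gives the first claim. In particular $(Y,Z)$ is a
supersolution. By Proposition \ref{p:min}, $Y$ lies below every supersolution,
so $Y=\Ymin$. The stochastic integrals in \eqref{e:SDE} then agree, so
$Z=\Zmin$, $dt\otimes d\P$-a.e.
\end{proof}

\subsection{Reduction to a semilinear heat equation}\label{ss:reduction}

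\begin{proposition}\label{p:reduction}
Let $u:\bar D\setminus\{(0,T),(L,T)\}\to[0,\infty]$ be continuous, finite on
$Q$ and $C^\infty$ in $D$, with $\partial_xu$ continuous on $Q$. Suppose that
$u$ satisfies \eqref{e:PDE} and the boundary condition belonging to $\xi$.
Then the pair \eqref{e:YZ} solves {\rm(\ref{e:SDE},\,\ref{e:terminal})} and is
bounded on $[0,t]$ for each $t<T$.
\end{proposition}

\begin{proof}
The lateral boundary condition gives $Y_t=u(X_t,t)$ for all $t<T$. Hence $Y$
is continuous on $[0,T)$, and $Y$ and $Z$ are bounded on each $[0,t]$.
It\^o's formula and \eqref{e:PDE} give \eqref{e:SDE} on compact subintervals
of $(0,\tau\wedge T)$. By continuity it extends to the endpoint $0$, and to
$\tau$ if $\tau<T$. It holds on $[\tau,T)$ because $\beta y$ solves $y'=y^q$.

If $\tau<T$, then $Y_t=\beta y_t\to\xi$ as $t\to T$. If $\tau>T$, then
$W_T\in(0,L)$ and $Y_t\to u(W_T,T)=\xi$.
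\end{proof}

\subsection{Solution of the semilinear heat equation}\label{ss:PDE}

\begin{proposition}\label{p:PDE}
For $\xi=\xi_1$ and for $\xi=\xi_2$, the function $u$ defined in
\eqref{e:defu} below satisfies the hypotheses of Proposition
\ref{p:reduction}.
\end{proposition}

The proof has three steps, which are combined at the end of this subsection:
\begin{enumerate}
\item solve the averaging equation (Lemma \ref{l:fixed});
\item read off the regularity of $u$ on $Q$ from that equation
(Lemma \ref{l:smooth});
\item for $\xi_1$, bound the iterates near $t=T$ (Lemma \ref{l:decay}).
\end{enumerate}

\subsubsection{The averaging equation}
For a Borel function $g:Q\to[0,1]$ define
\[
\Phi g(x,t)\doteq\frac1{T-t}\,
\E_{x,t}\left[\int_t^T\varphi\big(g(X_s,s)\big)\,ds\right],
\]
and set
\[
h_0(x,t)\doteq\P_{x,t}(X_T\in S),\qquad h_{n+1}\doteq\Phi h_n .
\]

\begin{lemma}\label{l:fixed}
The sequence $h_n$ increases to a Borel function $h:Q\to[0,1]$ with
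$h=\Phi h$. Moreover $h(0,t)=h(L,t)=\beta$, and $h>0$ in $D$.
\end{lemma}

\begin{proof}
By \eqref{e:phi}, $\Phi$ preserves order and maps $[0,1]$-valued functions to
$[0,1]$-valued functions. The Markov property gives
$\E_{x,t}[h_0(X_s,s)]=h_0(x,t)$, so $\varphi(a)\ge a$ implies $h_1\ge h_0$.
Hence $h_n$ increases, and $h=\Phi h$ by monotone convergence. If
$x\in\{0,L\}$, then $X$ is constant and $h_0(x,t)=\beta=\varphi(\beta)$, so
$h_n(x,t)=\beta$ for all $n$. In $D$ we have $h\ge h_0>0$.
\end{proof}

Our solution is
\begin{equation}\label{e:defu}
u(x,t)\doteq y_t\,h(x,t)\ \text{ on }Q,\qquad
u(x,T)\doteq\infty\cdot\one_S(x)\ \text{ for }0<x<L .
\end{equation}

\subsubsection{Regularity before time $T$}
Derivatives here are taken in the sense of distributions; they are classical
once they are known to be continuous. Let
$K(x,t)\doteq(2\pi|t|)^{-1/2}e^{-x^2/(2|t|)}\one_{\{t<0\}}$. The two facts we
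need are that $\cL K=-\delta_0$, and that a distribution annihilated by $\cL$
in an open set is $C^\infty$ there \cite[Theorems 3.3.3 and 4.4.1]{Hor}. They
have the following consequences.
\begin{itemize}
\item[(a)] \emph{If $F$ is a bounded Borel function on $\R^2$ that vanishes
for large $|t|$, then $K*F$ and $\partial_x(K*F)$ are continuous and
$\cL(K*F)=-F$.} Indeed, $\int K\,dx=1$ and
$\int|\partial_xK|\,dx\le|t|^{-1/2}$ for $t<0$. So both kernels are integrable
on strips of bounded duration, and the convolution of an integrable function
with a bounded one is continuous.
\item[(b)] \emph{If $v$ and $\cL v$ are continuous in $D$, so is
$\partial_xv$.} Indeed, on a disc $O$ with $\bar O\subset D$ the function
$v+K*(\one_O\cL v)$ is annihilated by $\cL$, hence smooth, and (a) applies to
its second term.
\end{itemize}

\begin{lemma}\label{l:smooth}
The functions $u$ and $\partial_xu$ are continuous on $Q$. In $D$, $u$ is
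$C^\infty$ and solves \eqref{e:PDE}.
\end{lemma}

\begin{proof}
The bounded function $F\doteq\varphi(h)-\beta$ on $Q$ vanishes for
$x\in\{0,L\}$. Extend it to be odd and $2L$-periodic in $x$, and zero for
$t\notin[0,T)$. Then $F(\cdot,s)$ is antisymmetric about both $0$ and $L$. The
strong Markov property at $\tau$ and the symmetry of Brownian motion give
$\E_{x,t}[F(W_s,s)\one_{\{\tau\le s\}}]=0$. Therefore
$\E_{x,t}[F(X_s,s)]=\E_{x,t}[F(W_s,s)]$, and the equation $h=\Phi h$ becomes
\[
k_tu(x,t)=(T-t)h(x,t)=\beta(T-t)+(K*F)(x,t),\qquad(x,t)\in Q .
\]
By (a), $u$ and $\partial_xu$ are continuous on all of $Q$, including its
lateral sides. Apply $\cL$ in $D$ and use \eqref{e:key}:
\[
k'u+k\,\cL u=-\beta-F=-\varphi(u/y)=k'u+ku^q .
\]
Thus $\cL u=u^q$.

Suppose that $u,\partial_xu,\dots,\partial_x^ju$ are continuous in $D$. Since
$u>0$ there, $\cL\partial_x^ju=\partial_x^j(u^q)$ is continuous, and (b) shows
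that $\partial_x^{j+1}u$ is continuous. So all $x$-derivatives of $u$ are
continuous. Repeated differentiation of
$\partial_tu=u^q-\frac12\partial_x^2u$ gives the same for the remaining
derivatives.
\end{proof}

\subsubsection{Treating the terminal boundary}
Doob's inequality for the submartingale $|W_s-x|^{2p}$ gives a constant
$c=c(p)$ such that
\begin{equation}\label{e:doob}
\P_{x,t}\Big(\max_{t\le s\le T}|W_s-x|\ge a\Big)\le c\,\frac{(T-t)^p}{a^{2p}},
\qquad a>0 .
\end{equation}
For $0<x<L$ set $d(x)\doteq\min(x,L-x)$ and
$\rho(x,t)\doteq(T-t)^p/d(x)^{2p}$. The reason for the next lemma is that
$\varphi$ multiplies a bound by at most $p$, whereas averaging $(T-s)^p$ in
time divides it by $p+1$.

\begin{lemma}\label{l:decay}
For $\xi=\xi_1$ there is a constant $C=C(p)$ such that $h\le C\rho$ on
$(0,L)\times[0,T)$.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ so close to $1$ that
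$\kappa\doteq\frac p{p+1}\lambda^{-2p}<1$. Put
$c'\doteq c(1-\lambda)^{-2p}$ and $C\doteq c'/(1-\kappa)$. Given $(x,t)$, let
\[
G\doteq\Big\{\max_{t\le s\le T}|W_s-x|<(1-\lambda)d(x)\Big\}.
\]
By \eqref{e:doob}, $\P_{x,t}(G^c)\le c'\rho(x,t)$. On $G$ we have $\tau>T$ and
$d(X_s)\ge\lambda d(x)$ for all $s\in[t,T]$. In particular
$h_0\le c'\rho\le C\rho$.

Suppose $h_n\le C\rho$. Using $\varphi\le1$ on $G^c$ and $\varphi(a)\le pa$ on
$G$, we get
\begin{equation}\label{e:step}
h_{n+1}(x,t)\le c'\rho(x,t)
+\frac{pC}{T-t}\int_t^T\frac{(T-s)^p}{(\lambda d(x))^{2p}}\,ds
=(c'+\kappa C)\rho(x,t)=C\rho(x,t).
\end{equation}
The claim follows by induction and by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:PDE}]
Lemmas \ref{l:fixed} and \ref{l:smooth} give everything except continuity at
the points $(z,T)$, $0<z<L$. Let $(x,t)\to(z,T)$ with $t<T$. For $\xi_1$,
Lemma \ref{l:decay} gives
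\[
0\le u(x,t)\le Cy_t\,\rho(x,t)=C(q-1)^{1-p}\,\frac{T-t}{d(x)^{2p}}\to0 .
\]
For $\xi_2$, the inequality $h\ge h_0$ and \eqref{e:doob} give
\[
u(x,t)\ge y_t\,\P_{x,t}(\tau>T)\ge y_t\,\big(1-c\rho(x,t)\big)\to\infty .
\qedhere
\]
\end{proof}

\subsection{Identification with the minimal supersolution}\label{ss:min}
By the Markov property, the $[0,1]$-valued processes $H^n_t\doteq h_n(X_t,t)$
satisfy
\begin{equation}\label{e:Hn}
H^0_t=\P(\xi=\infty\,|\,\F_t),\qquad
H^{n+1}_t=\frac1{T-t}\,\E\left[\int_t^T\varphi(H^n_s)\,ds\,\Big|\,\F_t\right],
\end{equation}
and $y_tH^n_t\nearrow Y_t$. The next proof uses nothing else about them.

\begin{proposition}\label{p:min}
Every supersolution $(\hat Y,\hat Z)$ satisfies $\hat Y_t\ge Y_t$ a.s.\ for
all $t<T$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $\hat Y_t\ge y_tH^n_t$ a.s.\ for every $t<T$.
Fix $t$, and for $\epsilon\ge0$ let
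\[
\sigma_\epsilon\doteq\inf\{s\in[t,T):\hat Y_s\ge y_{s-\epsilon}\}\wedge T .
\]
By Fatou's lemma, a nonnegative continuous local supermartingale $N$ on
$[t,T)$ satisfies
\begin{equation}\label{e:fatou}
N_t\ge\E\Big[\liminf_{s\to T}N_s\,\Big|\,\F_t\Big].
\end{equation}
(If $N_t$ is not integrable, argue on the events $\{N_t\le j\}$.)

\emph{The case $n=0$.} Let $\epsilon>0$ and
$R_s\doteq\hat Y_s/y_{s-\epsilon}$. The drift of $R$ is
$R_s(\hat Y_s^{q-1}-y_{s-\epsilon}^{q-1})$, which is nonpositive on
$[t,\sigma_\epsilon)$. On $\{\xi=\infty\}$ the process $\hat Y$ tends to
$\infty$ while $y_{s-\epsilon}$ stays bounded, so $\sigma_\epsilon<T$ and
$R_{\sigma_\epsilon}\ge1$ there. Now \eqref{e:fatou}, applied to
$R_{s\wedge\sigma_\epsilon}$, gives $\hat Y_t/y_{t-\epsilon}\ge H^0_t$. Let
$\epsilon\to0$.

\emph{From $n$ to $n+1$.} Write $\sigma\doteq\sigma_0$ and
$\hat H\doteq\hat Y/y$. By \eqref{e:SDEH},
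\[
N_s\doteq(T-s)\hat H_s+\int_t^s\varphi(\hat H_r)\,dr
\]
is a local martingale on $[t,T)$. On $[t,\sigma)$ we have $0\le\hat H<1$, so
$N_{s\wedge\sigma}\ge0$. By the induction hypothesis and Fubini's theorem,
a.s.\ $\varphi(\hat H_r)\ge\varphi(H^n_r)$ for a.e.\ $r\in[t,\sigma)$. Also
$\hat H_\sigma\ge1$ if $\sigma<T$. Hence, whether or not $\sigma<T$,
\[
\liminf_{s\to T}N_{s\wedge\sigma}
\ge(T-\sigma)+\int_t^\sigma\varphi(H^n_r)\,dr
\ge\int_t^T\varphi(H^n_r)\,dr .
\]
Now \eqref{e:fatou} and \eqref{e:Hn} give
$(T-t)\hat H_t\ge(T-t)H^{n+1}_t$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{The case $\xi=\infty\cdot\one_A$}\label{s:general}
The iteration \eqref{e:Hn} makes sense for any event, and the proof of Lemma
\ref{l:decay} needs only a distance to that event. The question whether
$\Ymin$ attains $\infty\cdot\one_A$ for an arbitrary event $A$ is listed as
open in \cite{SPS}. The next theorem answers it when $A$ agrees a.s.\ with its
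closure. We are not aware of an earlier statement of this result; terminal
values built from smooth functionals of the path are treated in \cite{MP}.

\begin{theorem}\label{t:general}
Let $q>1$, let $W$ be an $m$-dimensional Brownian motion, let $A$ be a
nonempty Borel subset of $C([0,T],\R^m)$, and let
$\xi=\infty\cdot\one_A(W)$. Put
$d_t\doteq\inf_{\omega\in A}\|W_{\cdot\wedge t}-\omega\|_\infty$. There is a
constant $C=C(p,m)$ such that a.s.
\[
y_t\,\P(W\in A\,|\,\F_t)\le\Ymin_t\le C(q-1)^{1-p}\,\frac{T-t}{d_t^{2p}},
\qquad t<T .
\]
If $\P(W\in\bar A\setminus A)=0$, in particular if $A$ is closed, then
$\lim_{t\to T}\Ymin_t=\xi$ a.s.
\end{theorem}

\begin{proof}
Define $H^n$ by \eqref{e:Hn}. Brownian martingales have continuous versions,
so each $H^n$ can be taken continuous on $[0,T)$. Since $H^0$ is a martingale,
\eqref{e:phi} gives $H^0\le H^1\le\dots\le1$. The limit $H$ satisfies
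\[
(T-t)H_t+\int_0^t\varphi(H_s)\,ds
=\E\left[\int_0^T\varphi(H_s)\,ds\,\Big|\,\F_t\right].
\]
So $H$ has a continuous modification, and martingale representation provides a
process $Z$ for which \eqref{e:SDEH} holds. Thus $Y\doteq yH$ satisfies
\eqref{e:SDE}. On $\{W\in A\}$ we have $H^0_t\to1$ a.s., and therefore
$Y_t\ge y_tH^0_t\to\infty$. Hence $(Y,Z)$ is a supersolution. The proof of
Proposition \ref{p:min} applies unchanged and gives $Y=\Ymin$.

For the upper bound take $\lambda,\kappa,c',C$ as in Lemma \ref{l:decay}, with
the $m$-dimensional constant in \eqref{e:doob}. Let
$\rho_t\doteq(T-t)^p/d_t^{2p}\in(0,\infty]$ and
\[
G\doteq\Big\{\max_{t\le s\le T}|W_s-W_t|<(1-\lambda)d_t\Big\}.
\]
Then $\P(G^c\,|\,\F_t)\le c'\rho_t$. On $G$ the triangle inequality gives
$d_s\ge\lambda d_t>0$ for all $s\in[t,T]$, and in particular $W\notin A$. So
$H^0\le c'\rho\le C\rho$, and the computation \eqref{e:step} shows that
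$H^n\le C\rho$ implies $H^{n+1}\le(c'+\kappa C)\rho=C\rho$. Hence
$Y\le Cy\rho$, which is the stated bound. On $\{W\notin\bar A\}$ we have
$d_t\to d_T>0$, and so $Y_t\to0$.
\end{proof}

\section{Conclusion}
After division by $y$ the boundary data take only the values $0$ and $1$, so
they need no truncation or smoothing. The restriction $q>2$ in \cite{SKP}
served to make $y_\tau\one_{\{\tau<T\}}$ integrable. That variable does not
occur in the present proof, and the two terminal values differ only in the
starting point of the iteration.

The identity \eqref{e:key} relies on the driver being a deterministic power,
so the argument does not replace the results of \cite{APS,SPS} for general
drivers and filtrations. It would be interesting to find an averaging equation
in that generality. Theorem \ref{t:general} also leaves undecided the limit of
$\Ymin$ on $\bar A\setminus A$ when this set has positive probability.

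\end{document}
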